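\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Two-Loop Effective Action and QCD Coupling Constant in a Chromo-Electric Field
of Arbitrary Color Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the renormalized two-loop effective Lagrangian of massless QCD in a constant
chromo-electric field, for any simple gauge group, quark representation and color direction.
No infrared cutoff remains. Each color vertex contributes explicit terms and one finite
proper-time integral. In SU(3) this fixes the dependence of the effective coupling on
$C_1=E^aE^a$ and $C_2=[d_{abc}E^aE^bE^c]^2$ to the order of the three-loop $\beta$ function.
Two effects are obtained in closed form at small $\theta$, where $\cos^23\theta=3C_2/C_1^3$.
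Quarks give the coupling a cusp proportional to $n_f|\theta|\ln2$. The total vacuum decay rate,
which is independent of $C_2$ at one loop, acquires the term
$\alpha_s g^2C_1\,\theta^2\ln(1/\theta)/96\pi^2$.
\end{abstract}
\maketitle

\section{Introduction}

A constant chromo-electric field is the simplest model of the color flux formed in a high energy
collision. The one-loop spectra of the gluons and quarks it produces depend on both SU(3)
invariants, $C_1=E^aE^a$ and $C_2=[d_{abc}E^aE^bE^c]^2$ \cite{spectra}. Nayak \cite{nayak} found
that the same is true of the running coupling. He solved the one-loop renormalization group
equation separately for each eigenvalue of the field. Each of the resulting couplings has a
Landau pole near the color direction in which its eigenvalue vanishes.

At two loops the logarithm of the field strength follows from the renormalization group
\cite{savvidy} and the $\beta$ function \cite{beta1,abbott}. The dependence on $C_2$ lies in the
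non-logarithmic term, about which much less is known. The QED calculation is due to Ritus
\cite{ritus}. Sato, Schmidt and Zahlten \cite{sato} wrote the gluon diagrams of SU(2) Yang-Mills
theory as proper-time integrals. Pawlowski, Schmidt and Zhang \cite{psz}, in the work closest to
ours, added the ghosts and counterterms and recovered the $\beta$ function. They allow both
electric and magnetic fields, but keep a gluon and ghost mass as an infrared cutoff and have no
quarks. Moreover, SU(2) has no second invariant and no vertex with three charged gluons. Bordag
and Skalozub \cite{bordag} use a two-loop SU(2) potential made of products of one-loop functions,
which at zero temperature lacks the two-loop logarithm.

Here we obtain the complete two-loop term of the massless theory in the $\overline{\rm MS}$ scheme,
with quarks, for any simple group and color direction. It is given by eqs. (\ref{main})--(\ref{Fq}).
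The main step is a partial integration in proper time which reduces all gluon and ghost diagrams
to the short expression (\ref{Vg}). Background-field partial integration was used for QED in
\cite{dunne}. The result contains two finite integrals, which we have not evaluated at a general
color direction. We do determine the leading singular behavior at the direction where a gluon
eigenvalue vanishes. This shows that the total decay rate depends on $C_2$.

Section II solves the renormalization group equation and identifies the coefficient to be
computed. Section III evaluates the diagrams, and section IV renormalizes them. Section V treats
the $C_2$ dependence in SU(3). Section VI concludes.

\section{Renormalization Group Equation for the Field-Dependent Coupling}

Let $\cL$ be the one-particle irreducible effective Lagrangian, so that $E^a$ is the mean field
and the reducible diagrams of \cite{gies} are excluded. There are $n_f$ massless Dirac quarks in a
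representation with invariants $C_F$ and $T_F$. In the background field method $gE^a$ is not
renormalized \cite{abbott}. Put
\begin{equation}
\cE^2=g^2C_1,\qquad a_s=\frac{g^2}{16\pi^2},\qquad L=\ln\frac{\cE}{\mu^2},\qquad
\bar\cL=\frac{32\pi^2}{\cE^2}\,\cL .
\end{equation}
At fixed $gE^a$ the renormalization group equation is
\begin{equation}
\Big[\mu^2\frac{\partial}{\partial\mu^2}
-(\beta_0a_s^2+\beta_1a_s^3+\beta_2a_s^4+\dots)\frac{\partial}{\partial a_s}\Big]\bar\cL=0 .
\end{equation}
Its solution is
\begin{equation}
\bar\cL=\frac1{a_s}+(\beta_0L+k_1)+a_s(\beta_1L+k_2)+\dots
=\frac1{\bar a}+k_1+k_2\,\bar a+\dots ,
\label{sol}
\end{equation}
where $\bar a$ is the running coupling at $\mu^2=\cE$. The complex coefficients $k_1$ and $k_2$
depend only on the color direction. We define one effective coupling for the whole field by
$1/a_E={\rm Re}\,\bar\cL$. Differentiating at fixed direction and eliminating $\bar a$ gives
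\begin{equation}
\frac{d}{d\ln\cE}\frac1{a_E}=\beta_0+\beta_1a_E
+\big[\beta_2+{\rm Re}(\beta_1k_1-\beta_0k_2)\big]a_E^2+\dots .
\label{run}
\end{equation}
The bracket is the first coefficient of the running that can depend on $C_2$. Since $\beta_2$ is
known \cite{beta2}, the missing input is $k_2$. Its imaginary part gives the first radiative
correction to the vacuum decay rate per unit volume, $2\,{\rm Im}\,\cL$.

In SU(3) the quark eigenvalues $q_j$ and the nonzero gluon eigenvalues $\pm\lambda_j$ of
$gE^aT^a$ are, up to an overall sign,
\begin{equation}
q_j=\frac{\cE}{\sqrt3}\cos\Big(\theta+\frac{2\pi j}{3}\Big),\qquad
\lambda_j=\cE\sin\Big(\theta+\frac{2\pi j}{3}\Big),\qquad \cos^23\theta=\frac{3C_2}{C_1^3}.
\label{eig}
\end{equation}
Here $j=1,2,3$, and $0\le\theta\le\pi/6$ covers all values of $C_2$.

\section{Two-Loop Effective Action in a Constant Chromo-Electric Field}

\subsection{Propagators and one-loop integrals}

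We use background Feynman gauge in $d=4-2\eps$ Euclidean dimensions and write $n=d-2$.
The background solves the field equation, so the Ward identity for the gluon propagator gives
$\langle(D\cdot Q)^2\rangle\propto\delta^d(0)=0$, where $Q$ is the quantum field. The counterterm
for the gauge parameter therefore drops out, and only the bare coupling $g_0$ needs to be
renormalized.

Choose an orthonormal color basis that diagonalizes the field. On each component
$[D_\mu,D_\nu]=b\Sigma_{\mu\nu}$, where $\Sigma_{21}=-\Sigma_{12}=i$ and all other entries vanish.
Real $b$ describes a magnetic field. For an electric field with eigenvalue $\lambda$ we have
$b=-i\lambda$ and $\cL=-V$, with $V$ the Euclidean action density. For proper time $s$ define
\begin{equation}
z=bs,\qquad c=\cosh z,\qquad t=\frac{\sinh z}{b},\qquad \rho=e^{-2z\Sigma}.
\end{equation}
Let $P$ be the matrix equal to $e^{z\Sigma}/t$ in the plane of the field and to $1/s$ in the other
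$n$ directions. With $r=x-y$, the heat kernel \cite{schwinger} and its derivatives are
\begin{equation}
K=\frac{e^{ib\Phi(x,y)-r^TPr/4}}{(4\pi)^{d/2}s^{n/2}\,t},\qquad
D^xK=-\tfrac12PrK,\qquad D^yK=\tfrac12P^TrK ,
\end{equation}
where $b\Phi$ is the Schwinger phase. The ghost, gluon and quark propagators are the $s$ integrals of
\begin{equation}
K,\qquad K\rho^T,\qquad
\frac K2\Big(\frac{\gamma\cdot r'}{t}+\frac{\gamma\cdot r''}{s}\,e^{z\sigma}\Big).
\end{equation}
Here $\sigma=-i\gamma_1\gamma_2$, $r'$ is the part of $r$ in the plane, and $r''=r-r'$.

Each proper-time integral carries a factor $e^{-\eta s}$. We start from real $b$ and large $\eta$,
rotate $b$ to $-i\lambda$, and then let $\eta\to0^+$. This is the Feynman prescription. The
contour can be taken from $0$ straight to $\delta(1+i)$, with $\delta>0$, and then horizontally to
infinity. Scaleless integrals vanish.

We need three one-dimensional integrals. The last two are found by summing over Landau levels:
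\begin{align}
H(\nu)&=\int ds\,s^{\nu-1}c=\Gamma(\nu)\cos\frac{\pi\nu}{2}\,|\lambda|^{-\nu},\nonumber\\
Z(\nu)&=\int ds\,s^{\nu-2}\frac1t=2(1-2^{1-\nu})\Gamma(\nu-1)\zeta(\nu-1)(-i|\lambda|)^{2-\nu},
\label{HZY}\\
Y(\nu)&=\int ds\,s^{\nu-2}\frac ct=2^{2-\nu}\Gamma(\nu-1)\zeta(\nu-1)(-i|\lambda|)^{2-\nu}.\nonumber
\end{align}
Partial integration gives
\begin{equation}
\int ds\,s^{\nu-2}t=\frac{H}{1-\nu},\qquad \int ds\,s^{\nu-1}\frac{c}{t^2}=(\nu-1)Z,\qquad
\int ds\,\frac{s^{\nu-1}}{t^2}=(\nu-1)Y .
\label{parts}
\end{equation}
In all expansions we include the $\overline{\rm MS}$ factor, which is $(e^{\gamma_E}\mu^2)^\eps$
per loop and $(e^{\gamma_E}\mu^2)^\nu$ in eq. (\ref{HZY}). With
\begin{equation}
\ell=\ln\frac{|\lambda|}{\mu^2},\qquad A=1-12\zeta'(-1),
\end{equation}
we have, up to $O(\nu)$, $H=1/\nu-\ell$ and
\begin{equation}
Z=-\frac{b^2}{6}\Big(\frac1\nu+A-2\ln2-\ell+\frac{i\pi}2\Big),\qquad
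Y=\frac{b^2}{3}\Big(\frac1\nu+A-\ln2-\ell+\frac{i\pi}2\Big).
\label{exp}
\end{equation}
The one-loop term is
$(4\pi)^{d/2}V_1=-\frac12\sum_{\rm gluons}[nZ+4b^2H/(1-\eps)]+2n_f\sum_{\rm quarks}Y$, taken at
$\nu=\eps$. The sums run over color components. This gives the known one-loop Lagrangian in the form
\begin{equation}
\cE^2(\beta_0L+k_1)=\frac13\sum_{\rm gluons}\lambda^2\Big(11\ell-13+A-2\ln2+\frac{i\pi}2\Big)
-\frac{4n_f}3\sum_{\rm quarks}\lambda^2\Big(\ell-A+\ln2-\frac{i\pi}2\Big).
\label{one}
\end{equation}

\subsection{Gluon and ghost diagrams}

Three lines joining $x$ to $y$ have $b_1+b_2+b_3=0$, so their phases cancel. Throughout,
$(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and
\begin{equation}
U=\sum_ks_is_j,\qquad \Delta=\sum_kt_it_jc_k,\qquad v_k=\sinh(z_i-z_j),\qquad w_k=\cosh(z_i-z_j).
\end{equation}
We have $U=s_1s_2s_3\sum 1/s_k$ and $\Delta=t_1t_2t_3\sum\lambda_k\cot\lambda_ks_k$. Every term in
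these sums has negative imaginary part when ${\rm Im}\,s_k>0$. Hence $U$ and $\Delta$ vanish on the
contours only where at least two proper times vanish. The addition theorems and $\sum b_k=0$ give
\begin{equation}
\frac{\partial\Delta}{\partial s_k}=t_iw_i+t_jw_j,\qquad b_k\Delta=t_jv_j-t_iv_i,\qquad
v_kw_k-v_iw_i-v_jw_j=2v_kw_iw_j .
\label{ids}
\end{equation}

The Gaussian integral of $K_1K_2K_3$ over $r$ equals $(4\pi)^{-d}W$, with $W=U^{\eps-1}/\Delta$,
and has $\langle rr^T\rangle=2(\sum P)^{-1}$. A derivative on line $l$ at $x$ and one on line $l'$
at $y$ therefore produce the matrix $\frac12[\delta_{ll'}P_l-P_l(\sum P)^{-1}P_{l'}]$. It equals
$-m_k$ for $\{l,l'\}=\{i,j\}$ and $m_i+m_j$ for $l=l'=k$, where
\begin{equation}
m_k=\frac{t_k\,e^{(z_i+z_j)\Sigma}}{2\Delta}\ \ \text{in the plane},\qquad
m_k=\frac{s_k}{2U}\ \ \text{otherwise}.
\end{equation}

The cubic interactions are $g_0f^{abc}(D_\mu Q_\nu)^aQ^b_\mu Q^c_\nu$ and
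$g_0f^{abc}(D_\mu\bar c)^aQ^b_\mu c^c$. The first has the vertex structure
$\delta_{\mu_1\mu_2}(D_1-D_2)_{\mu_3}+\text{cyclic}$. The two sunset diagrams contribute
$-\frac1{12}g_0^2(4\pi)^{-d}\sum|f_{abc}|^2\int d^3s\,WN$ to $V$, with
\begin{equation}
N=\sum_k\Big\{\tr(\rho_i\rho_j^{-1})\,\tr[\rho_k(m_i+m_j+4m_k)]
+2\,\tr[\rho_i\rho_j\rho_k^{-1}(m_k-2m_i-2m_j)]-2\,\tr(\rho_km_k)\Big\}.
\end{equation}
The three terms come from equal vertex structures, unequal structures, and ghosts. The traces are
$\tr(\rho_i\rho_j^{-1})=n+2+4v_k^2$ and
\begin{align}
\tr(\rho_im_k)=\tr(\rho_jm_k)&=\frac{ns_k}{2U}+\frac{t_kw_k}{\Delta}\equiv p_k,\nonumber\\
\tr(\rho_km_k)=\tr(\rho_i\rho_j\rho_k^{-1}m_k)&=p_k-\frac{2t_kv_iv_j}{\Delta},\\
\tfrac12\tr[\rho_k(\rho_i\rho_j^{-1}+\rho_j\rho_i^{-1})m_k]
&=p_k+\frac{2t_k}{\Delta}\big[w_kv_k^2-(1+2v_k^2)v_iv_j\big].\nonumber
\end{align}
With $\Pi_k=p_i+p_j$ we obtain
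\begin{equation}
N=\sum_k\Big\{(n+2+4v_k^2)(2\Pi_i+2\Pi_j-\Pi_k)-4\Pi_k
-\frac{8t_k}{\Delta}\,(nv_iv_j+2w_kv_k^2)\Big\}.
\label{N}
\end{equation}

By the first identity in (\ref{ids}), $\Pi_kW=-\partial W/\partial s_k$, so the $\Pi$ terms can be
integrated by parts. Apart from boundary terms, and terms that vanish with $\eta$, they become
$16\sum_k(b_i-b_j)v_kw_k$. The second identity gives $(b_i-b_j)\Delta=2t_kv_k-t_iv_i-t_jv_j$, and
then the third gives
\begin{equation}
N\ \to\ \frac8\Delta\sum_kt_k\,(4v_k^2w_iw_j-nv_iv_j).
\end{equation}

The quartic vertex contributes $\frac14g_0^2\sum|f_{abc}|^2\int ds_1ds_2\,K_1(x,x)K_2(x,x)$ times
\begin{equation}
(n+2\cosh2z_1)(n+2\cosh2z_2)-[n+2\cosh2(z_1+z_2)]-4\sinh2z_1\sinh2z_2 .
\label{quartic}
\end{equation}
The last term is the contraction $(f^{abc}\langle Q^b_\mu Q^c_\nu\rangle)^2$. We have rewritten it
with the Jacobi identity, $f^{abc}f^{ade}G^{bc}G^{de}=2f^{abd}f^{ace}G^{bc}G^{de}$ for
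antisymmetric $G$. The three boundary terms of eq. (\ref{N}) are equal after the color sum.
Together they subtract
\[
3n-4+4\cosh2z_1+4\cosh2z_2-2\cosh2(z_1-z_2)
\]
from (\ref{quartic}). This leaves $\chi_1\chi_2-8\sinh2z_1\sinh2z_2$, where $\chi=n-2+2\cosh2z$.
Define the tadpoles
\begin{equation}
I=\int ds\,s^{\eps-1}\frac{\chi}{t}=-2|\lambda|(\pi-i\ln2)+O(\eps),\qquad
J=\int ds\,s^{\eps-1}\frac{\sinh2z}{t}=2bH(\eps).
\label{IJ}
\end{equation}
The value of $I$ follows from $\chi/t=n/t+4b^2t$ and eqs. (\ref{HZY}), (\ref{parts}) at $\nu\to1$.
The sum of all gluon and ghost diagrams is then
\begin{align}
V_g&=\frac{g_0^2}{(4\pi)^d}\sum_{abc}|f_{abc}|^2
\Big\{\frac1{12}\sum_k(I_iI_j-8J_iJ_j)-\frac23\int d^3s\,\Omega^g\Big\},\nonumber\\
\Omega^g&=\frac{U^{\eps-1}}{\Delta^2}\sum_kt_k\,(4v_k^2w_iw_j-nv_iv_j).
\label{Vg}
\end{align}

\subsection{Quark diagram}

Let lines 1 and 2 be the quark and antiquark, and line 3 the gluon. For each flavor the diagram is
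$-\frac12g_0^2\sum|T^a_{lm}|^2\int d^dr\,\tr[\gamma_\mu S(x,y)\gamma_\nu S(y,x)]\,G_{\mu\nu}(x,y)$.
For indices in the plane, $\gamma_\mu\gamma_\nu(\rho_3^T)_{\mu\nu}=2e^{2z_3\sigma}$ and
$\gamma_\mu(\gamma\cdot r')\gamma_\nu(\rho_3^T)_{\mu\nu}=0$. The factor multiplying $K_1K_2K_3$ in
the trace is therefore
\begin{equation}
\phi\,\frac{r''^2}{s_1s_2}+n\,\frac{r'^2}{t_1t_2},\qquad
\phi=(n-2)w_3+2\cosh(z_1+z_2-2z_3)=nw_3-4v_1v_2 .
\end{equation}
Using $\langle r''^2\rangle=2ns_1s_2s_3/U$ and $\langle r'^2\rangle=4t_1t_2t_3/\Delta$ we find
\begin{equation}
V_q=-\frac{g_0^2\,n_f\,n}{(4\pi)^d}\sum_{alm}|T^a_{lm}|^2\int d^3s\,\Omega^q,\qquad
\Omega^q=U^\eps\Big(\frac{s_3\phi}{U^2\Delta}+\frac{2t_3}{U\Delta^2}\Big).
\label{Vq}
\end{equation}

\section{$\beta$ Function and Finite Part from the Two-Loop Effective Action}

\subsection{Subtractions}

As $s_i,s_j\to0$ at fixed $s_k$, we have to first order
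\begin{equation}
\Delta=\frac{t_kU}{s_k}\Big(1+\frac{s_is_j}{U}\kappa_k\Big),\qquad
v_iv_j=-\sinh^2z_k+(z_i+z_j)c_k\sinh z_k ,
\label{small}
\end{equation}
where $\kappa=z\coth z-1$. From $\Omega^g$ we subtract the three terms
\begin{align}
\Omega^g_k=U^{\eps-3}\Big\{&nz_k^2t_k\Big(1-\frac{2s_is_j}{U}\kappa_k\Big)+4z_k^2(s_i+s_j)c_k\nonumber\\
&-ns_kz_k(z_i+z_j)c_k+\frac{8-n}{2}\,b_k^2s_1s_2s_3\,c_k\Big\}.
\label{subg}
\end{align}
From $\Omega^q$ we subtract the four terms
\begin{align}
\Omega^q_k&=U^{\eps-3}s_3\Big[n\kappa_k+2\Big(\frac{s_k^2}{t_k^2}-1\Big)\Big],\qquad k=1,2,\nonumber\\
\Omega^q_3&=U^{\eps-3}\frac{s_3^2}{t_3}\Big[n+2+4\sinh^2z_3-2(z_1+z_2)\sinh2z_3
-\frac{s_1s_2}{U}\kappa_3\,(n+4+4\sinh^2z_3)\Big],\nonumber\\
\Omega^q_0&=U^{\eps-3}\Big[\frac{4-n}{2}s_1s_2s_3\,(b_3^2c_3-b_1^2c_1-b_2^2c_2)
-\frac{n+4}{3U}s_3^2\,(s_2z_1^2c_1+s_1z_2^2c_2)\Big].
\label{subq}
\end{align}
By eq. (\ref{small}) these reproduce every term of degree $-3$ or $-2$ in any pair $(s_i,s_j)$.
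They also reproduce the Taylor expansions through second order in the field, which are
\begin{align}
U^{3-\eps}\,\Omega^g&=\sum_ks_k\big[4(z_i-z_j)^2+n(z_k-z_i)(z_k-z_j)\big]+O(b^4),\nonumber\\
U^{3-\eps}\,\Omega^q&=s_3\Big[n+2+\frac n2(z_1-z_2)^2+4(z_3-z_1)(z_3-z_2)+\frac{z_3^2}{3}\\
&\qquad\quad-(n+4)\sum_kz_k^2\Big(\frac16+\frac{s_is_j}{3U}\Big)\Big]+O(b^4).\nonumber
\end{align}
The last term of $\Omega^g_k$ and the whole of $\Omega^q_0$ are included for this purpose. The
remainders are
\begin{equation}
R_g=\lim_{\eta\to0^+}\int d^3s\,e^{-\eta\sum s}\Big[\Omega^g-\sum_{k=1}^3\Omega^g_k\Big]_{\eps=0},\quad
R_q=\lim_{\eta\to0^+}\int d^3s\,e^{-\eta\sum s}\Big[\Omega^q-\sum_{k=0}^3\Omega^q_k\Big]_{\eps=0}.
\label{R}
\end{equation}

We check that they are finite. Near the origin, in the sector where $|s_k|$ is largest, put
$(s_i,s_j)=s_k\,\omega\,(\xi,1-\xi)$. Then $U$ and $\Delta$ equal $s_k^2\omega$ times smooth
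nonvanishing functions. Each integrand, with its measure, is a smooth function even in $s_k$,
divided by $s_k^3\omega^2$. The subtractions remove the orders $\omega^{-2}$ and $\omega^{-1}$ for
all $s_k$, and the orders $s_k^{-3}$ and $s_k^{-1}$ for all $\omega$. The difference is therefore bounded.

Along the horizontal contours each term is a monomial over a power of $U$, times a smooth factor
that is periodic in the proper time of every charged line. The Taylor remainders in small $s_i,s_j$
have the same structure in $s_k$. If the periodic factor has zero mean in $s_k$, repeated partial
integration gains any power of $1/s_k$, uniformly in $\eta$. In $\Omega^g$ and $\Omega^q$ this holds
for every charged gluon line, because the factor is odd under $z_k\to z_k+i\pi$. It also holds for
the charged quark lines in $t_3/\Delta^2$, which decays as ${\rm Im}\,s_k\to\infty$. The other
integrations converge absolutely: a neutral line falls off at least as $s_k^{-2}$, and the first
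term of $\Omega^q$ carries $U^{-2}$. The subtractions reduce to the integrals (\ref{HZY}) and
(\ref{parts}), as shown next. Thus the limits exist, and $\eps$ may be set to zero inside (\ref{R}).

\subsection{Integrals of the subtractions}

Integrating over $\omega$ and then $\xi$ gives
\begin{equation}
\int ds_ids_j\,\frac{s_i^{\alpha-1}s_j^{\alpha'-1}}{U^{\nu}}
=\frac{\Gamma(\alpha+\alpha'-\nu)\Gamma(\nu-\alpha)\Gamma(\nu-\alpha')}{\Gamma(\nu)}\,
s_k^{\alpha+\alpha'-2\nu}.
\end{equation}
Let $G=\pi/[(2-\eps)\sin\pi\eps]$. Apart from the power of $s_k$, integration against $U^{\eps-3}$
makes the replacements
\begin{equation}
1\to-G,\quad s_i\to G,\quad s_is_j\to\frac{\eps G}{1-\eps},\quad
\frac{s_is_j}{U}\to\frac{1-\eps}{3-\eps}G,\quad \frac{s_is_j^2}{U}\to\frac{\eps G}{3-\eps}.
\end{equation}
For the gluons, using $b_i+b_j=-b_k$ and eq. (\ref{parts}),
\begin{align}
\int d^3s\,\Omega^g_k&=Gb_k^2\int ds\,s^{2\eps-1}
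\Big\{\Big[8+\frac{\eps(3+\eps)}{1-\eps}\Big]c+\frac{n(1+\eps)}{3-\eps}\Big(c-\frac ts\Big)\Big\}
\label{subint}\\
&=Gb_k^2H_k(2\eps)\Big(8+\frac53\eps+\frac89\eps^2+\dots\Big)
=b_k^2e^{-2\eps\ell_k}\Big(\frac2{\eps^2}+\frac{17}{12\eps}+\frac{67}{72}\Big)+O(\eps).\nonumber
\end{align}
The tadpoles $J$ give
\begin{equation}
\sum_kJ_iJ_j=-\Big(\frac2{\eps^2}-\frac{\pi^2}{6}\Big)\sum_kb_k^2e^{-2\eps\ell_k}
-2\sum_kb_ib_j(\ell_i-\ell_j)^2+O(\eps).
\label{JJ}
\end{equation}
Both enter eq. (\ref{Vg}) with coefficient $-2/3$. The double poles and the nonlocal poles
$\ell_k/\eps$ cancel.

For the quarks, with $H$, $Z$ and $Y$ taken at $\nu=2\eps$,
\begin{align}
\int d^3s\,\Omega^q_k&=G\int ds\,s^{2\eps-2}\Big(\frac{nc}{t}+\frac{2s}{t^2}\Big)=2\eps\,GY_k,
\qquad k=1,2,\nonumber\\
\int d^3s\,\Omega^q_3&=G\int ds\,s^{2\eps-2}\Big[-\frac2t-\frac{nsc}{t^2}+\frac{8b_3^2(sc-t)}{3-\eps}\Big]
\nonumber\\
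&=\eps G\Big[(4\eps-6)Z_3-\frac{16\,b_3^2H_3}{(3-\eps)(1-2\eps)}\Big],\\
\int d^3s\,\Omega^q_0&=\eps G\Big[\frac{1+\eps}{1-\eps}\,b_3^2H_3
-\Big(\frac{1+\eps}{1-\eps}+\frac23\Big)(b_1^2H_1+b_2^2H_2)\Big].\nonumber
\end{align}
With $n\eps G=1-\eps/2+\dots$ and eq. (\ref{exp}), their sum is, up to $O(\eps)$,
\begin{align}
n\sum_{k=0}^3\int d^3s\,\Omega^q_k
={}&b_3^2\Big(-\frac5{3\eps}+\frac{10}3\ell_3-\frac{85}{18}+A-2\ln2+\frac{i\pi}2\Big)\nonumber\\
&+\sum_{k=1,2}b_k^2\Big(-\frac1{2\eps}+\ell_k-\frac34+\frac23(A-\ln2)+\frac{i\pi}3\Big).
\label{qsum}
\end{align}

\subsection{Renormalized Lagrangian}

The color sums are $\sum|f|^2\lambda_k^2=C_A^2\cE^2$, $\sum|T|^2\lambda_3^2=C_AT_F\cE^2$ and
$\sum|T|^2\lambda_{1,2}^2=C_FT_F\cE^2$. The two-loop pole of $\bar\cL$ is therefore
$-a_s\beta_1/2\eps$, with
\begin{equation}
\beta_1=\frac{34}3C_A^2-\Big(\frac{20}3C_A+4C_F\Big)T_Fn_f .
\end{equation}
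This is the known coefficient \cite{beta1}, which checks all three color structures. The pole is
removed by the tree term, $1/a_s+\beta_0/\eps+a_s\beta_1/2\eps$.

Collecting the finite parts of eqs. (\ref{IJ}) and (\ref{subint})--(\ref{qsum}), we reach our main
result. The two-loop term of $\cL$ is $a_s\cE^2(\beta_1L+k_2)/32\pi^2$, where
\begin{equation}
\cE^2(\beta_1L+k_2)=2\sum_{abc}|f_{abc}|^2\cF_g(\lambda_a,\lambda_b,\lambda_c)
+2n_f\sum_{alm}|T^a_{lm}|^2\cF_q(q_l,-q_m,q_m-q_l).
\label{main}
\end{equation}
Here $\lambda_a$ and $q_l$ are the gluon and quark eigenvalues. For arguments
$(\lambda_1,\lambda_2,\lambda_3)$ with zero sum,
\begin{align}
\cF_g={}&\sum_k\Big[\lambda_k^2\Big(\frac{17}9\ell_k-\frac{67}{108}-\frac{\pi^2}9\Big)
+\frac43\lambda_i\lambda_j(\ell_i-\ell_j)^2-\frac{(\pi-i\ln2)^2}{3}|\lambda_i\lambda_j|\Big]
+\frac23R_g,
\label{Fg}\\
\cF_q={}&-\lambda_3^2\Big(\frac{10}3\ell_3-\frac{85}{18}+A-2\ln2+\frac{i\pi}2\Big)\nonumber\\
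&-\sum_{k=1,2}\lambda_k^2\Big(\ell_k-\frac34+\frac23(A-\ln2)+\frac{i\pi}3\Big)+2R_q .
\label{Fq}
\end{align}
Terms with a vanishing eigenvalue as a factor are zero. The remainders (\ref{R}) are independent of
$\mu$ and homogeneous of degree two in the eigenvalues.

\section{QCD Coupling Constant, Decay Rate and Second Casimir Invariant in SU(3)}

Set $\cE=\mu^2=1$ and use the eigenvalues (\ref{eig}). For SU(3), eq. (\ref{main}) becomes
\begin{align}
k_2(\theta)={}&12\cF_g(\lambda_1,\lambda_2,\lambda_3)+12\sum_j\cF_g(\lambda_j,-\lambda_j,0)\nonumber\\
&+\frac{2n_f}3\sum_j\cF_q(q_j,-q_j,0)+2n_f\sum_{l<m}\cF_q(q_l,-q_m,q_m-q_l).
\label{su3}
\end{align}
Together with eqs. (\ref{sol}) and (\ref{one}), this gives $a_E$ as a function of $C_1$ and $C_2$.
The decay rate is
\begin{equation}
2\,{\rm Im}\,\cL=\frac{g^2C_1}{32\pi}
\Big[1+\frac23n_f+\frac{\alpha_s}{2\pi^2}\,{\rm Im}\,k_2(\theta)+\dots\Big],
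\qquad \alpha_s=4\pi\bar a .
\label{rate}
\end{equation}

We now let $\theta\to0^+$, where $\lambda_3=\sin\theta$ vanishes and the corresponding coupling of
\cite{nayak} breaks down. By homogeneity,
$\cF_g(\lambda_3,-\lambda_3,0)=\lambda_3^2(\frac{34}9\ell_3+{\rm const})$, and its logarithm is
real. The terms of (\ref{su3}) that do not involve the eigenvalue $\lambda_3$ are smooth, and their
sum is even in $\theta$. It remains to expand $\cF_g(\lambda_1,\lambda_2,\lambda_3)$ and
$\cF_q(q_1,-q_2,q_2-q_1)$.

We do this by expansion by regions \cite{regions} in eqs. (\ref{Vg}) and (\ref{Vq}). It is
convenient to rotate $b_k$ back to the real value $\lambda_k$, rotating the contours so that the
$z_k$ stay fixed. By homogeneity, the finite part of $V$ for each vertex then equals $\cF$, up to
its prefactor and a quadratic polynomial in the eigenvalues. The contours now run to $-i\infty$.
Terms that do not grow exponentially can be turned to the real axis and are real. The growing
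exponential of the Nielsen-Olesen mode \cite{no} gives
\begin{equation}
{\rm Im}\int dX\,X^{\nu-1}e^X=-\frac{\pi}{\Gamma(1-\nu)} .
\label{im}
\end{equation}
Choose units with $b_1=1-b_3/2$ and $b_2=-1-b_3/2$, where $0<b_3\ll1$. Put $x=z_1$, $y=-z_2$,
$X=x+y$ and $u=x-y$, so that $dx\,dy=\frac12dX\,du$ with $|u|<X$. We drop the index 3 on $s,z,t,c$.
The region in which all proper times are of order one gives a series in $b_3^2$. Nonanalytic terms
come from $s\sim1/b_3$.

\subsection{Gluon contribution}

Lines 1 and 2 have no zero modes, so $x$ and $y$ stay of order one. The numerator of $\Omega^g$ is
$tN_0+N_1$, where
\begin{align}
N_0&=\Big(2\sinh^2X+\frac n2\Big)\cosh(2z-u)+\Big(2\sinh^2X-\frac n2\Big)\cosh X,\\
N_1&\simeq\sinh x\,\big[4\cosh X\sinh^2(y+z)\cosh(x-z)+n\sinh X\sinh(x-z)\big]
+(x\leftrightarrow y,\ z\to-z).\nonumber
\end{align}
Through first relative order in $b_3$ at fixed $z$,
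\begin{equation}
\Omega^g=\frac{(sX)^{\eps-1}}{t\sinh^2X}\Big\{N_0-\frac{b_3N_0}{2}\Big(\frac uX+\frac{2\sinh u}{\sinh X}\Big)
-\frac{xyN_0}{sX}-\frac{2cN_0\sinh x\sinh y}{t\sinh X}+\frac{N_1}{t}\Big\}.
\label{soft}
\end{equation}
We have dropped $O(\eps)$ coefficients in the four corrections. They affect only the real part of
the pole found below.

The first term is of order $b_3$. Integration over $u$, followed by a partial integration in $X$,
turns it into
\begin{equation}
\int ds\,s^{\eps-1}\,\frac{\cosh2z-\eps}{t}\int dX\,X^{\eps-1}\Big(2\sinh X+\frac{n}{2\sinh X}\Big)
=\frac14I_3I_1 .
\end{equation}
In eq. (\ref{Vg}) it cancels $\frac1{12}I_3(I_1+I_2)$. So the heavy gluons generate no mass for the
light one, as gauge invariance requires.

The corrections are proportional to $b_3^{2-\eps}$. We add to them the product $J_3(J_1+J_2)$, which
has the same coefficient in eq. (\ref{Vg}). The coefficient of $b_3^2\ln(1/b_3)$ is the residue of
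this sum at $\eps=0$. By eq. (\ref{subint}), the pole from $X\to0$ is
\[
\frac{b_3^2}{3\eps}\int\frac{ds}{s}\Big(c-\frac ts\Big)=-\frac{b_3^2}{3\eps}.
\]
It is real, and there is no double pole. The pole from $z\to0$ comes from the term $b_3^2/s$ in the
expansion at small $z$. Its imaginary part depends only on the coefficient of $e^X$ after the $u$
integration. For the four corrections in eq. (\ref{soft}), in order, and for the product of
tadpoles, these coefficients are
\begin{equation}
\frac2X-\frac1{X^2},\qquad \frac X{36}-\frac{11}{12X}+\frac{11}{12X^2},\qquad
-\frac16-\frac{11}{12X},\qquad \frac16+\frac2X,\qquad -\frac2X .
\end{equation}
Their sum is $X/36+1/(6X)-1/(12X^2)$. By eq. (\ref{im}) the residue has imaginary part
$-\pi b_3^2/12$. Multiplying by $-2/3$ gives
\begin{equation}
{\rm Im}\,\cF_g(\lambda_1,\lambda_2,\lambda_3)={\rm const}+\frac{\pi}{18}\,\theta^2\ln\frac1\theta+O(\theta^2).
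\label{wallg}
\end{equation}

This coefficient can be checked with one-loop results alone. With our contours each heavy root
adds $ib^2/8\pi$ to $V$ \cite{no}. This gives the same imaginary polarization to every component
of the light SU(2) field strength except $F_{34}$, whose polarization is real. An isotropic
polarization does not change the light one-loop determinant. The net perturbation is therefore
$-\frac{i}{16\pi}(gF^a_{34})^2$. Since
$\langle(F^a_{34})^2\rangle=b_3^2\ln b_3/48\pi^2+\dots$, it shifts $V$ by
$-ig^2b_3^2\ln b_3/768\pi^3$. This agrees with eq. (\ref{wallg}) multiplied by $6g^2/(4\pi)^4$.

\subsection{Quark contribution}

At order $b_3$, the region with $x,y\sim1$ gives
\begin{equation}
\int ds\,\frac{s^{\eps-1}}{t}\int dX\,X^\eps
\Big[\frac{(n-2)\coth X}{X}+\frac{2\cosh2z}{X^2}+\frac2{\sinh^2X}\Big]=0 .
\end{equation}
The middle term is scaleless, and the other two cancel by eq. (\ref{parts}).

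The quarks have zero modes, so $x$ and $y$ can also be of order $1/b_3$. If only one of them is
large, its integral is scaleless. If both are large, then
$\Omega^q\to(n-2)|b_1|\,sU^{\eps-2}/t$. The factor $n-2=-2\eps$ multiplies a pole of the
$s_1,s_2$ integration and leaves
\begin{equation}
\int d^3s\,\Omega^q\ \to\ -2|b_1|\int ds\,\frac{s^{2\eps-1}}{t}=2|b_1b_3|\ln2 .
\end{equation}
Hence
\begin{equation}
\cF_q(q_1,-q_2,q_2-q_1)={\rm const}-4\ln2\,|q_1\lambda_3|+o(\theta).
\label{wallq}
\end{equation}
This is the effect of the Schwinger mass that quark zero modes give to a gluon \cite{miransky}.

An imaginary part can come only from the single growing term of $\Omega^q$,
\[
\frac{2b_3\,sU^{\eps-2}\,e^{z-u}}{\tau},\qquad \tau=t_1c_2+t_2c_1+b_3t_1t_2 .
\]
Put $h=s_1s_2/(s_1+s_2)$, so that $U=(s_1+s_2)(s+h)$. Shifting $s$ by $h$ and using eq. (\ref{im}) gives
\begin{equation}
{\rm Im}\int d^3s\,\Omega^q=-\frac{2\pi\,b_3^{1-\eps}}{\Gamma(1-\eps)}
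\int\frac{ds_1ds_2}{(s_1+s_2)^{2-\eps}}\Big(1-\frac{b_3h}{1-\eps}\Big)\frac{e^{-u-b_3h}}{\tau}.
\end{equation}
This has no pole, because the poles in eq. (\ref{qsum}) are real. The double integral is smooth in
$b_3$: in the variables $x,y$, its integrand and all $b_3$ derivatives are bounded at large $X$ by
$e^{-2x}/X^2$ times a polynomial in $x$. At $b_3=0$ it reduces to $\int dX\,X^{\eps-2}=0$. The quarks
therefore change ${\rm Im}\,k_2$ only by $O(\theta^2)$.

\subsection{Dependence on $C_2$}

Insert eqs. (\ref{wallg}) and (\ref{wallq}) into eq. (\ref{su3}), with $|q_1|\to1/(2\sqrt3)$. As
$\theta\to0^+$, where $9\theta^2\simeq1-3C_2/C_1^3$,
\begin{align}
{\rm Re}\,k_2(\theta)&={\rm Re}\,k_2(0)-\frac{4\ln2}{\sqrt3}\,n_f\,\theta+o(\theta),
\label{cusp}\\
{\rm Im}\,k_2(\theta)&={\rm Im}\,k_2(0)+\frac{2\pi}{3}\,\theta^2\ln\frac1\theta+O(\theta^2).
\label{imk}
\end{align}

Both $k_1$ and $k_2$ are finite at $\theta=0$. Through two loops, $a_E$ therefore has no Landau pole
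there in a strong field. Its dependence on $\theta$ starts with $\frac{22}3\theta^2\ln\theta$ in
$k_1$, but with a linear term in $k_2$. When $\theta$ is as small as $n_f\alpha_s$, the induced gluon
mass squared is comparable to $\lambda_3$, and higher loops would have to be resummed.

By eqs. (\ref{rate}) and (\ref{imk}), the decay rate at fixed $C_1$ differs from its value at
$\theta=0$ by
\begin{equation}
\frac{\alpha_s\,g^2C_1}{96\pi^2}\Big[\theta^2\ln\frac1\theta+O(\theta^2)\Big]
\end{equation}
at two loops. The total rate thus depends on the second Casimir invariant for every $n_f$.

\section{Conclusion}

Eqs. (\ref{main})--(\ref{Fq}) give the two-loop Lagrangian of massless QCD in a constant
chromo-electric field, for any simple gauge group and color direction and with no infrared cutoff.
Their divergences reproduce $\beta_1$. Their finite part extends the one-loop coupling of
\cite{nayak} to a single coupling whose running is fixed at three loops by eq. (\ref{run}). It also
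gives the order $\alpha_s$ correction to the vacuum decay rate.

In SU(3) two features appear that are absent at one loop. With quarks, the coupling has a
square-root singularity in $1-3C_2/C_1^3$. With or without quarks, the total decay rate depends on
$C_2$. Numerical values at a general color direction require the finite integrals (\ref{R}), which
remain to be evaluated.

\end{document}
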